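\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{GAUSSIAN COMPLEXITIES AND THE MINIMAX EXCESS DISTORTION OF $k$-MEANS CLUSTERING IN HILBERT SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $\sqrt{k/n}$ is not the minimax rate of $k$-means clustering in the unit ball of a Hilbert space. For all large $k$ and all $n\ge k\log k$, every method that chooses $k$ centers from $n$ observations has, for some distribution, expected excess distortion at least a constant times $\sqrt{k\log k/(n\log\log k)}$. This improves the order of the lower bound of Bartlett, Linder and Lugosi (1998). A Gaussian comparison argument, of the kind used by Koltchinskii and Panchenko (2002) for combined classifiers, gives a short proof of the upper bound $\sqrt{k\log k/n}$. The rate is thus determined up to a factor $\sqrt{\log\log k}$. The lower bound comes from a distribution, built from algebraic geometry codes, whose exactly optimal codebooks form a class of large Rademacher complexity.
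\end{abstract}

\noindent{\it Short title}: Minimax Rate of $k$-Means

\section{Introduction}

Let $X$ be a random element with distribution $P$ on the unit ball $B$ of a separable Hilbert space $H$. A {\it codebook} is a $k$-tuple $c=(c_1,\dots,c_k)$ of points of $H$, called centers. Its loss and its {\it distortion} are
$$
f_c(x):=\min_{j\le k}|x-c_j|^2,\qquad Pf_c:=\E f_c(X).
$$
When $P$ is unknown, a codebook $\hat c$ has to be chosen from independent copies $X_1,\dots,X_n$ of $X$. The best accuracy that can be guaranteed is the {\it minimax excess distortion}
$$
{\cal M}_n(k):=\inf_{\hat c}\ \sup_P\ \Bigl[\E Pf_{\hat c}-\inf_c Pf_c\Bigr].
$$
We are interested in its dependence on $k$ when the dimension of $H$ is large or infinite, as it is in kernel clustering and in the quantization of functional data.

Bartlett, Linder and Lugosi (1998) proved a lower bound which, in high dimension, is of order $\sqrt{k/n}$; see also Antos (2005). Their upper bounds grow with the dimension. Biau, Devroye and Lugosi (2008) obtained the dimension free bound $Ck/\sqrt n$ and left open the correct dependence on $k$. Fefferman, Mitter and Narayanan (2016) reduced $k$ to $\sqrt k$ at the price of logarithmic factors. Related bounds are due to Foster and Rakhlin (2019), Klochkov, Kroshnin and Zhivotovskiy (2021), and Bucarelli, Larsen, Schwiegelshohn and Toftrup (2023). Appert and Catoni (2021) obtained the order $\log(n/k)\sqrt{k\log k/n}$, and Cohen-Addad, Lattanzi and Schwiegelshohn (2025) the order $\sqrt{k\log k/n}$. To our knowledge, the lower bound has remained of order $\sqrt{k/n}$, and it was not known whether some method attains it.

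We prove that no method does. If $\dim H\ge 3k$, $k$ is large and $n\ge k\log k$, then
\begin{equation}\label{main}
C^{-1}\sqrt{\frac{k\log k}{n\log\log k}}\ \le\ {\cal M}_n(k)\ \le\ C\sqrt{\frac{k\log k}{n}}
\end{equation}
with a numerical constant $C$. So a logarithmic factor is necessary, and the power $1/2$ of $\log k$ cannot be lowered. In particular, the sample size needed for a fixed small excess distortion is superlinear in $k$. The new bound in (\ref{main}) is the lower one. We do not close the remaining gap of $\sqrt{\log\log k}$.

Our upper bound uses the method of Koltchinskii and Panchenko (2002). They measure a class of combined predictors by its Rademacher or Gaussian complexity, and remove the nonlinearity by a comparison inequality, which leaves a linear process indexed by the components. For a minimum of $k$ functions, their lemma on maxima loses a factor $k$. In Section 2 we weight each component by the mass of its Voronoi cell and use the fact that optimal centers are averages. The comparison then loses only $\sqrt{k\log k}$. This gives a self-contained proof of the upper bound in (\ref{main}), and it identifies the logarithm as the entropy of the cell masses.

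In Section 3 we show that a lower bound follows once the {\it optimal} codebooks of a single distribution have Rademacher complexity of order one on many points. The word ``optimal'' is the difficulty. Factors $\log k$ are known to occur in the VC-dimension of $k$-fold unions (Eisenstat and Angluin (2007), Csik\'os, Mustafa and Kupavskii (2019)), but complexity carried by poor codebooks does not affect the excess distortion. We need each point to lie in very many clusters that are exactly equally good, and all much larger clusters to be worse by a fixed margin.

Such a configuration is built in Sections 4 and 5. The exact ties come from the codes with exponentially many words of minimum weight of Ashikhmin, Barg and Vl\u adu\c t (2001). The margin comes from passing to a random subcode and then interleaving. Both operations are familiar in list decoding; for the second, see Gopalan, Guruswami and Raghavendra (2011). Disjoint clusters are selected by the nibble method of R\"odl (1985).

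Throughout, logarithms are natural, and $C$ denotes a numerical constant whose value may change from line to line.

\section{Upper bounds on the excess distortion in terms of Gaussian complexities}

Projecting a center onto $B$ does not increase its distance to any point of $B$. In this section we therefore take $c\in B^k$, so that $0\le f_c\le 4$ on $B$.

Fix $x_1,\dots,x_m\in B$. For a nonempty $I\subset\{1,\dots,m\}$, let $\bar x_I$ be the average of the $x_i$, $i\in I$. The $j$th cell of $c$ consists of the indices $i$ for which $c_j$ is the center nearest to $x_i$, with ties resolved in favor of the smallest $j$. Let $p_j(c)$ be the size of this cell divided by $m$. Let $\{g_i\}$ be independent standard normal variables.

\begin{theorem}\label{gauss}
Let ${\cal C}\subset B^k$ and $h,U\ge0$. Suppose that for every $c\in{\cal C}$ there are nonempty sets $I_1,\dots,I_k$ such that
$$
\sum_{j=1}^k p_j(c)\log\frac m{|I_j|}\le h^2,\qquad \sum_{j=1}^k|c_j-\bar x_{I_j}|^2\le U^2 .
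$$
Then
$$
\E\sup_{c\in{\cal C}}\sum_{i=1}^m g_if_c(x_i)\le C\sqrt{km}\,(1+h+U).
$$
\end{theorem}

\begin{proof}
We may assume that ${\cal C}$ is finite. For each $c$ fix the sets $I_j$ and put
$$
a_j:=\bar x_{I_j},\qquad u_j:=c_j-a_j,\qquad v_j:=(a_j,|c_j|^2)\in H\oplus\R .
$$
Primes refer to a second codebook $c'$. If $f_c(x)\ge f_{c'}(x)$ and $c'_j$ is a center of $c'$ nearest to $x\in B$, then
$$
(f_c(x)-f_{c'}(x))^2\le\bigl(|x-c_j|^2-|x-c_j'|^2\bigr)^2\le 12\bigl(|v_j-v_j'|^2+\ip{x}{u_j-u_j'}^2\bigr).
$$
The opposite case is symmetric. Since $|v_j|^2,|v_j'|^2\le2$, we also have
$$
(p_j+p_j')|v_j-v_j'|^2\le4\bigl|\sqrt{p_j}\,v_j-\sqrt{p_j'}\,v_j'\bigr|^2+8\bigl(\sqrt{p_j}-\sqrt{p_j'}\bigr)^2 .
$$
Summing over the points gives
\begin{equation}\label{incr}
\sum_i(f_c(x_i)-f_{c'}(x_i))^2\le96\,\E(Y_c-Y_{c'})^2,
\end{equation}
where
$$
Y_c:=\sqrt m\sum_j\sqrt{p_j}\,\bigl(\ip{G_j}{a_j}+\gamma_j|c_j|^2+\gamma_j'\bigr)+\sum_j\Bigl\langle\sum_ig_{ij}x_i,u_j\Bigr\rangle .
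$$
Here the $G_j$ are standard Gaussian vectors in the span of the $x_i$, the variables $\gamma_j,\gamma_j',g_{ij}$ are standard normal, and all of them are independent. By (\ref{incr}) and the Sudakov--Fernique form of Slepian's lemma (Ledoux and Talagrand (1991), Chapter 3), it is enough to bound $\E\sup_cY_c$.

By the Cauchy--Schwarz inequality, the terms with $\gamma_j$ and $\gamma_j'$ contribute at most $2\sqrt{km}$, and the last sum contributes at most $U\sqrt{km}$. For the remaining terms set
$$
V_j:=m^{-1}\sum_i\exp\bigl(\ip{G_j}{x_i}^2/4\bigr).
$$
Then $V_j\ge1$ and $\E V_j\le\sqrt2$. Jensen's inequality gives $\exp(\ip{G_j}{a_j}^2/4)\le V_j\,m/|I_j|$. Hence
$$
\sum_j\sqrt{p_j}\,\ip{G_j}{a_j}\le2\sum_j\Bigl(p_j\log\frac m{|I_j|}\Bigr)^{1/2}+2\sum_j(p_j\log V_j)^{1/2}
\le2h\sqrt k+2\Bigl(\sum_j\log V_j\Bigr)^{1/2}.
$$
The right side does not depend on $c$, and its expectation is at most $2(h+1)\sqrt k$.
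\end{proof}

Let $P_n$ be the empirical measure of the sample. Choose a partition of the sample into at most $k$ groups with the smallest within-group sum of squares. Let $\hat c$ consist of the group averages, repeated if necessary. This codebook minimizes $P_nf_c$. The order of the following bound is that of Cohen-Addad, Lattanzi and Schwiegelshohn (2025).

\begin{theorem}\label{upper}
For all $k\ge2$, all $n\ge1$ and every distribution $P$ on $B$,
$$
\E Pf_{\hat c}-\inf_cPf_c\le C\sqrt{\frac{k\log k}n}.
$$
\end{theorem}

\begin{proof}
Let $P_n'$ be the empirical measure of an independent sample $X_1',\dots,X_n'$. Denote the $m=2n$ points of both samples by $x_1,\dots,x_m$, and put $Q:=(P_n+P_n')/2$. Since $\E P_nf_{\hat c}\le\inf_cPf_c$, it suffices to bound $\E(P_n'-P_n)f_{\hat c}$.

Suppose that a class ${\cal C}$ depends on the data only through $Q$. It is then unchanged when $X_i$ and $X_i'$ are exchanged. Symmetrization and the comparison of Rademacher and Gaussian averages give
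\begin{equation}\label{sym}
\E\sup_{c\in{\cal C}}(P_n'-P_n)f_c\le\frac{\sqrt{2\pi}}n\,\E\sup_{c\in{\cal C}}\sum_{i=1}^mg_if_c(x_i).
\end{equation}
Let ${\cal C}_0$ be the class of codebooks all of whose centers have the form $\bar x_I$. It contains $\hat c$, and Theorem \ref{gauss} applies to it with $U=0$ and $h^2=\log2n$. This proves the claim when $n\le\max(k^8,n_0)$, for any fixed constant $n_0$.

Now let $n>\max(k^8,n_0)$. Theorem \ref{gauss} applies to all of $B^k$, with $I_j=\{1,\dots,m\}$, $h=0$ and $U=2\sqrt k$. Thus
$$
\E\sup_c|(P_n'-P_n)f_c|\le Ck/\sqrt n\le Cn^{-3/8}.
$$
If $n_0$ is large, the bounded difference inequality shows that this supremum is at most $n^{-1/4}$ with probability at least $1-e^{-\sqrt n/64}$. On this event $\hat c$ belongs to
$$
{\cal C}_1:=\bigl\{c\in{\cal C}_0:\ Qf_c\le\min_{c'}Qf_{c'}+n^{-1/4}\bigr\}.
$$
Put $\tau:=(k\log2n)^{-1}$ and take $c\in{\cal C}_1$. If $p_j(c)\ge\tau$, let $I_j$ be the $j$th cell. Otherwise choose $I_j$ with $\bar x_{I_j}=c_j$. Moving the centers to the points $\bar x_{I_j}$ lowers $Qf_c$ by at least $\sum_jp_j|c_j-\bar x_{I_j}|^2$. Therefore
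$$
\sum_j|c_j-\bar x_{I_j}|^2\le n^{-1/4}/\tau\le C .
$$
Moreover,
$$
\sum_jp_j\log\frac m{|I_j|}\le\sum_jp_j\log\frac1{p_j}+k\tau\log2n\le\log k+1 .
$$
Apply (\ref{sym}) and Theorem \ref{gauss} to ${\cal C}_1$. The event $\hat c\notin{\cal C}_1$ adds at most $8e^{-\sqrt n/64}\le C/\sqrt n$.
\end{proof}

\section{Lower bounds on the minimax excess distortion}

The next theorem is our main result.

\begin{theorem}\label{lower}
There are numerical constants $C$ and $k_0$ such that, for all $k\ge k_0$ and $n\ge1$, and whenever $\dim H\ge3k$,
$$
{\cal M}_n(k)\ge C^{-1}\min\Biggl\{1,\sqrt{\frac{k\log k}{n\log\log k}}\Biggr\}.
$$
\end{theorem}

We deduce it from a statement about one finite configuration.

\begin{theorem}\label{config}
There are numerical constants $a\in(0,1)$, $A\ge1$ and $k_0$ with the following property. If $k\ge k_0$ and $\dim H\ge3k$, then there exist a set $Z$ of cardinality
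$$
N\ge a\,\frac{k\log k}{\log\log k}
$$
and points $x_z,y_z\in2B$, $z\in Z$, such that the set ${\cal C}^*$ of minimizers over $H^k$ of
$$
\Lambda(c):=\sum_{z\in Z}\bigl[f_c(x_z)+Af_c(y_z)\bigr]
$$
satisfies
\begin{equation}\label{rad}
\E_\theta\inf_{c\in{\cal C}^*}\sum_{z\in Z}\theta_z\bigl[f_c(x_z)-f_c(y_z)\bigr]\le-aN .
\end{equation}
Here $\{\theta_z\}$ are independent Rademacher variables.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{lower}]
We work in $2B$; rescaling to $B$ divides all distortions by $4$. The argument is of Assouad's type. Put
$$
W:=(1+A)N,\qquad \rho:=\frac a{100}\min\bigl\{1,\sqrt{N/n}\bigr\},
$$
and, for $\theta\in\{-1,1\}^Z$,
$$
P_\theta:=W^{-1}\sum_z\bigl[(1+\rho\theta_z)\delta_{x_z}+(A-\rho\theta_z)\delta_{y_z}\bigr].
$$
With $D_z(c):=f_c(x_z)-f_c(y_z)$ and $\Lambda^*:=\min\Lambda$, we have
$$
W\,P_\theta f_c=\Lambda(c)+\rho\sum_z\theta_zD_z(c).
$$
Let $\theta$ be uniformly distributed. By (\ref{rad}),
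\begin{equation}\label{oracle}
W\,\E\inf_cP_\theta f_c\le\Lambda^*-\rho aN .
\end{equation}

Let $\hat c$ be any estimator. After projection we may assume that its centers lie in $2B$, so that $|D_z(\hat c)|\le16$. Changing the sign of $\theta_z$ changes two of the weights defining $P_\theta$ by $2\rho/W$, and each of these weights is at least $1/(2W)$. The Kullback--Leibler divergence between the two distributions is at most their $\chi^2$-divergence, hence at most $16\rho^2/W$. By Pinsker's inequality, the total variation distance between their $n$th powers is at most $3\rho\sqrt{n/N}$. Consequently
$$
\E\,\theta_zD_z(\hat c)\ge-48\rho\sqrt{n/N}\ge-a/2 .
$$
Since $\Lambda(\hat c)\ge\Lambda^*$, it follows that $W\,\E P_\theta f_{\hat c}\ge\Lambda^*-\rho aN/2$. Together with (\ref{oracle}), this shows that the excess distortion, averaged over $\theta$, is at least $\rho a/(2+2A)$.
\end{proof}

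\section{Codes with many light words and their interleavings}

We prepare three lemmas for the proof of Theorem \ref{config}. Fix $q:=64^2$. For $b\in\F_q^\ell$, let $\alpha(b)$ be the fraction of zero coordinates of $b$. Call $\ell$ {\it admissible} if $\ell=63\cdot64^j$ for some $j\ge1$.

We use the following facts about function fields. For each admissible $\ell$ there is a function field over $\F_q$ with at least $\ell$ rational places and genus $\mathfrak g\le\ell/63$ (Garcia and Stichtenoth (1996)). By the Hasse--Weil theorem, it has at most $(1+\sqrt q)^{2\mathfrak g}$ divisor classes of any given degree (see Stichtenoth (2009)).

\begin{lemma}\label{code}
There are numerical constants $\eps\in(0,1/(2q)]$ and $t\ge3$ such that, for every large admissible $\ell$, there is a linear subspace $L\subset\F_q^\ell$ with these properties:

{\rm(i)} $\alpha(b)\le1/2$ for all nonzero $b\in L$;

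{\rm(ii)} $L$ contains at least $e^{\ell/4}$ pairwise nonproportional words with $\alpha(b)=1/2$;

{\rm(iii)} among any $t$ distinct words of $L$ there are two, $b$ and $b'$, with $\alpha(b-b')\le1/2-\eps$.
\end{lemma}

\begin{proof}
We begin with the construction of Ashikhmin, Barg and Vl\u adu\c t (2001). Fix $\ell$ rational places, and regard each set $T$ of $\ell/2$ of them as a divisor. For large $\ell$, some divisor class contains at least
$$
\binom{\ell}{\ell/2}65^{-2\ell/63}\ge e^{\ell/2}
$$
of these sets. By weak approximation, choose a divisor $D$ in this class whose support avoids the $\ell$ places. Let $L_0$ be the code obtained by evaluating the Riemann--Roch space of $D$ at these places. A nonzero function in this space vanishes at no more than $\deg D=\ell/2$ of them, so $L_0$ satisfies (i). For each $T$ in the class, a function with divisor $T-D$ gives a word whose zero set is exactly $T$.

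Next we bound common neighborhoods in $L_0$ by a shortening argument of Johnson--Elias type. Let $\eps$ be small, put $d:=\lceil1/\eps\rceil$, and let $b_1,\dots,b_d\in L_0$ be distinct. We claim that, for large $\ell$, the set
$$
{\cal N}(b_1,\dots,b_d):=\{b\in L_0:\ \alpha(b-b_i)>1/2-\eps\ \mbox{for all }i\}
$$
has at most $e^{\ell/20}$ elements.

Take orthonormal vectors $e_{v,\xi}$, $v\le\ell$, $\xi\in\F_q$, and put $\phi(b):=\ell^{-1/2}\sum_ve_{v,b(v)}$. Then $\ip{\phi(b)}{\phi(b')}=\alpha(b-b')$. The average $\bar\phi$ of the $\phi(b_i)$ satisfies $|\bar\phi|^2\le1/2+\eps$. Put $\psi(b):=\phi(b)-\bar\phi$. For distinct $b,b'\in{\cal N}$,
$$
\tfrac1{16}\le|\psi(b)|^2\le4,\qquad
\ip{\psi(b)}{\psi(b')}\le\tfrac12-2(\tfrac12-\eps)+\tfrac12+\eps=3\eps .
$$
The vector $\psi(b)$ is an orthogonal sum of $\ell$ components, one for each $v$, and the $v$th component is determined by $b(v)$. Its $u:=\lceil64\eps\ell\rceil$ largest components have total squared norm at least $4\eps$. Classify the words of ${\cal N}$ by the positions of these components and by the values of $b$ at these positions. Within one class, deleting these components leaves vectors of squared norm at most $4$ whose pairwise inner products are at most $-\eps$. The squared norm of their sum is nonnegative, so there are at most $1+4/\eps$ of them. Thus
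$$
|{\cal N}|\le\binom\ell u q^u(1+4/\eps),
$$
and the claim follows if $\eps$ is a small enough constant.

Finally, let $L$ be the kernel of a uniformly random linear map $L_0\to\F_q^w$, where $w$ is chosen so that $e^{\ell/10}\le q^w\le e^{\ell/8}$. Any $j$ linearly independent words all lie in $L$ with probability $q^{-wj}$. In particular, the events $\{b\in L\}$ are pairwise independent for nonproportional words. By Chebyshev's inequality, (ii) holds with probability tending to one.

Let $j:=\lceil20(d\log q+1)\rceil$ and $t:=d+q^j$. If (iii) fails, then $L$ contains $q^j$ words of some set ${\cal N}(b_1,\dots,b_d)$, and hence $j$ linearly independent words of it. This has probability at most
$$
q^{d\ell}e^{j\ell/20}e^{-j\ell/10}\le e^{-\ell}.
$$
So, for large $\ell$, some $L$ has all three properties.
\end{proof}

Fix such an $L$. By (ii) and (iii), there is a nonzero $b_*\in L$ with
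$$
\alpha_*:=\alpha(b_*)\le1/2-\eps .
$$
Let $r,J\ge1$ be integers and put $s:=q^r$. Let $Z$ be the disjoint union of $J$ copies of the set of $r\times\ell$ matrices with all rows in $L$. Write $z(v)$ for the $v$th column of $z$. If $z$ and $z'$ are in the same copy, let $\alpha(z,z')$ be the fraction of $v$ with $z(v)=z'(v)$. Otherwise put $\alpha(z,z'):=0$. By (i), $\alpha(z,z')\le1/2$ whenever $z\ne z'$.

A {\it line} with direction $b\in L\setminus\{0\}$ is a subset of one copy of the form
$$
\{z+\xi b:\ \xi\in\F_q^r\},
$$
where $\xi$ is a column and $b$ is a row. A line has $s$ points, and two distinct points lie on at most one line. We call a line {\it tight} if $\alpha(b)=1/2$. The lines with direction $b_*$ are called {\it blocks}; they partition $Z$. Two distinct points are {\it adjacent} if they lie in the same block or if $\alpha(z,z')>1/2-\eps$.

The next lemma provides the margin. Put $\kappa:=1/(2t^2)$.

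\begin{lemma}\label{sparse}
Suppose that $s\ge2q/\kappa$. Every set $K\subset Z$ with $m>s$ elements contains at least $\kappa m(m-s)$ ordered pairs of distinct nonadjacent points.
\end{lemma}

\begin{proof}
First we show that adjacent points differ by a matrix of rank one. This is clear within a block. Suppose that two linearly independent words of $L$ vanish simultaneously on a fraction $\alpha_2$ of the coordinates. At each other coordinate, one of their $q+1$ nonproportional linear combinations vanishes. By (i),
$$
\alpha_2+\frac{1-\alpha_2}{q+1}\le\frac12,\qquad\mbox{that is,}\qquad\alpha_2\le\frac12-\frac1{2q}\le\frac12-\eps .
$$
Thus $\alpha(z,z')>1/2-\eps$ is impossible when $z-z'$ has rank two or more.

Next, a point $y$ outside a line is adjacent to at most $q$ points of the line. Indeed, we may assume that $y$ is in the same copy and that the line is $\{\xi b\}$. Write $y=\xi_0b+y'$, where the rows of $y'\ne0$ lie in a fixed complement of $\F_qb$. The column space of $y-\xi b$ is spanned by $\xi_0-\xi$ and the columns of $y'$. It is one-dimensional for at most $q$ values of $\xi$.

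Suppose now that some line contains $m'\ge\kappa m$ points of $K$. Then $2q\le m'\le s$, and the number of ordered nonadjacent pairs is at least
$$
2(m-m')(m'-q)\ge(m-m')m'\ge\kappa m(m-s).
$$

In the remaining case, every line contains fewer than $\kappa m$ points of $K$. Draw $z_0,\dots,z_{t-1}$ independently and uniformly from $K$. With probability at least $1-t^2\kappa=1/2$, no two of them lie in the same block (so they are distinct), and no line contains $z_0$ together with two of the others.

On this event the points cannot all be pairwise adjacent. If they were, we would have $z_i-z_0=\xi_ib_i$ for $i\ge1$, with pairwise nonproportional $b_i$. Since $\xi_ib_i-\xi_jb_j$ has rank one, all the $\xi_i$ would be proportional. After rescaling, $z_i-z_0=\xi b_i$ with a common $\xi\neq0$. The $t$ words $0,b_1,\dots,b_{t-1}$ would then contradict (iii).

By the union bound, two independent points of $K$ are therefore distinct and nonadjacent with probability at least $1/t^2$. This gives at least $m^2/t^2$ pairs.
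\end{proof}

We shall also need many disjoint tight lines inside a random subset of $Z$. The following is a version of R\"odl's nibble with growing edge size; compare Alon, Bollob\'as, Kim and Vu (2003). We include a proof. Put $\gamma:=1/600$.

\begin{lemma}\label{nibble}
Let $s$ be sufficiently large. Consider a hypergraph on $N\le e^{s^2}$ vertices in which every edge has $s$ vertices, two edges share at most one vertex, and every vertex has the same degree $\Delta\ge e^{14s}$. With probability at least $5/6$, a uniformly random set of vertices contains at least $\gamma N/s$ pairwise disjoint edges.
\end{lemma}

\begin{proof}
For $0\le i\le s$ put
$$
\Delta_i:=2^{1-s}\Delta\,e^{-i(s-1)/s},\qquad \zeta_i:=10^i\Delta_s^{-1/4}.
$$
Then $\Delta_i\ge e^{12s}$ and $\zeta_i\le1/100$. Say that a set of vertices is {\it $i$-regular} if all degrees in the hypergraph induced on it lie in $(1\pm\zeta_i)\Delta_i$.

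Let $V_0$ be the random set. The edges through a vertex are otherwise disjoint, so the degree of a vertex of $V_0$ is binomial with mean $\Delta_0$. By Chernoff's bound and the union bound, with probability at least $5/6$ the set $V_0$ is $0$-regular and $|V_0|\ge N/3$. Fix such a $V_0$.

Suppose that $V_i$ is nonempty and $i$-regular, with $i<s$. Mark each edge inside $V_i$ independently with probability $p:=1/(s\Delta_i)$. Obtain $V_{i+1}$ by deleting all vertices of marked edges. For $v\in V_i$, let $F_v$ be the number of edges $e\ni v$ inside $V_i$ that meet no marked edge avoiding $v$. If $v\in V_{i+1}$, its new degree is $F_v$.

An edge $e\ni v$ meets exactly $\sum_{u\in e\setminus\{v\}}(\deg u-1)$ edges avoiding $v$. The probability that none of these is marked lies in $e^{-(s-1)/s}e^{\pm2\zeta_i}$. Hence
$$
\E F_v\in(1\pm4\zeta_i)\Delta_{i+1}.
$$
The variable $F_v$ depends on at most $4s\Delta_i^2$ marks, and each mark changes it by at most $s$. A function of $\nu$ independent Bernoulli($p$) variables, with differences bounded by $s$, deviates from its mean by $u$ or more with probability at most
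$$
2\exp\bigl\{-u^2/(2\nu ps^2+2su/3)\bigr\}
$$
(McDiarmid (1998), Section 3). Take $u=\Delta_{i+1}^{3/4}\le\zeta_i\Delta_{i+1}$. We find that $V_{i+1}$ fails to be $(i+1)$-regular with probability at most
$$
2N\exp\{-\Delta_i^{1/2}/(Cs^2)\}\le1/(200s^2).
$$

Let $T_i$ be the number of marked edges, and $I_i$ the number of marked edges that meet no other marked edge. Then $\E T_i\ge|V_i|/(2s^2)$ and $\E I_i\ge(1-p)^{2s\Delta_i}\E T_i\ge e^{-3}\E T_i$. So
$$
\E(I_i-e^{-4}T_i)\ge0.015\,|V_i|/s^2 .
$$
Since $I_i\le|V_i|$, there is an outcome in which $V_{i+1}$ is $(i+1)$-regular and
$$
I_i\ge e^{-4}T_i+|V_i|/(100s^2).
$$
Fix this outcome, and continue for $s$ rounds or until fewer than $|V_0|/2$ vertices remain.

The edges counted by the $I_i$ are pairwise disjoint. If all $s$ rounds are performed, their number is at least $|V_0|/(200s)$. Otherwise $s\sum T_i\ge|V_0|/2$, and their number is at least $|V_0|/(2e^4s)$. In both cases it is at least $\gamma N/s$.
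\end{proof}

\section{Constructing a distribution with many optimal codebooks}

We now prove Theorem \ref{config}. Throughout this section $k$ is sufficiently large.

\medskip
\noindent{\bf Choice of parameters.} Let $\ell$ be the largest admissible number with $\ell^\ell\le\sqrt k$. Let $s=q^r$ be the largest power of $q$ not exceeding $\ell/56$. Both $\ell$ and $s$ are of order $\log k/\log\log k$. One copy in $Z$ has $N_1=|L|^r$ points, where
$$
e^{\ell/4}\le N_1\le s^\ell\le\sqrt k .
$$
Take
$$
J:=\Bigl\lfloor\frac{ks}{(1+\gamma/2)N_1}\Bigr\rfloor,\qquad N:=JN_1,\qquad k':=k-\frac Ns .
$$
The number of blocks is $N/s$. Since $J\ge\sqrt k$,
\begin{equation}\label{param}
ks/2\le N\le ks,\qquad \gamma N/2\le k's\le\gamma N .
\end{equation}
In particular, $N$ has the order required in Theorem \ref{config}, and $N\le e^{s^2}$. Every point lies on the same number $\Delta\ge e^{\ell/4}\ge e^{14s}$ of tight lines. So Lemma \ref{nibble} applies to the hypergraph of tight lines.

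Define
$$
\eta:=\kappa\eps,\qquad\beta:=\tfrac12-\alpha_*-\eta,\qquad\lambda:=1-\alpha_*,\qquad\mu:=\lambda+(s-1)\eta,
$$
and put $A:=9/\eps^2$ and $M:=As$. Note that
$$
\eps/2\le\beta\le\tfrac12,\qquad\tfrac12\le\lambda-\eta=\tfrac12+\beta,\qquad\lambda\le1,\qquad\mu\le s .
$$

\medskip
\noindent{\bf The points.} Take an orthonormal family consisting of vectors $e^{\,i}_{v,\xi}$, where $i\le J$, $v\le\ell$ and $\xi\in\F_q^r$, and of two vectors $e_G,e_G'$ for every block $G$. It has $J\ell s+2N/s\le3k$ elements. For a point $z$ in copy $i$ and block $G$, put
\begin{align*}
x_z&:=\ell^{-1/2}\sum_ve^{\,i}_{v,z(v)}+\sqrt\beta\,e_G,\\
o_G&:=\ell^{-1/2}\sum_{v:\,b_*(v)=0}e^{\,i}_{v,z(v)}+\sqrt\beta\,e_G,\\
y_G&:=o_G+\sqrt{\lambda/M}\,e_G' .
\end{align*}
The vector $o_G$ does not depend on the choice of $z\in G$. Set $y_z:=y_G$ for $z\in G$. All these points lie in $2B$, and
$$
\Lambda(c)=\sum_zf_c(x_z)+M\sum_Gf_c(y_G).
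$$

For distinct $z,z'$, the quantity $\frac12|x_z-x_{z'}|^2$ equals $\lambda$ if they lie in the same block, and equals $1+\beta-\alpha(z,z')$ otherwise. Therefore
\begin{equation}\label{dist}
\tfrac12|x_z-x_{z'}|^2\ \begin{cases}
\ge\lambda-\eta&\mbox{always},\\
=\lambda-\eta&\mbox{if $z,z'$ lie on a tight line},\\
\ge\lambda-\eta+\eps&\mbox{if $z,z'$ are not adjacent}.
\end{cases}
\end{equation}

The heavy point $y_G$ is placed so that it absorbs any part of its block at the exact price $\lambda$ per point. To see this, note that the vectors $x_z-o_G$, $z\in G$, are orthogonal to each other and to $e'_G$, and have squared norm $\lambda$. Let $K\subset G$ have $m\ge0$ elements. Give weight $1$ to each $x_z$, $z\in K$, and weight $M$ to $y_G$, and let $\bar c$ be their weighted average. The vector $\bar c-o_G$ has squared norm $\lambda/(m+M)$. Its inner product with $y_G-o_G$, and with each $x_z-o_G$, $z\in K$, is also $\lambda/(m+M)$. Hence
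\begin{equation}\label{each}
|x_z-\bar c|^2=\lambda-\frac\lambda{m+M}\quad(z\in K),\qquad|y_G-\bar c|^2=\frac\lambda M-\frac\lambda{m+M},
\end{equation}
and
\begin{equation}\label{linear}
\min_{u\in H}\Bigl[\sum_{z\in K}|x_z-u|^2+M|y_G-u|^2\Bigr]=m\lambda .
\end{equation}

The following lemma is a dual certificate of optimality.

\begin{lemma}\label{dual}
For every $u\in H$,
$$
\Psi(u):=\sum_z\bigl(\lambda-|x_z-u|^2\bigr)_++\sum_G\bigl(\mu-M|y_G-u|^2\bigr)_+\le\mu .
$$
\end{lemma}

\begin{proof}
Let $K:=\{z:|x_z-u|^2<\lambda\}$ and $m:=|K|$.

Suppose first that the second sum vanishes. We may assume that $m\ge1$. By (\ref{dist}) and Lemma \ref{sparse},
$$
\sum_{z\in K}|x_z-u|^2\ge\frac1{2m}\sum_{z,z'\in K}|x_z-x_{z'}|^2\ge(m-1)(\lambda-\eta)+\eps\kappa(m-s)_+ .
$$
Since $\eps\kappa=\eta$, we obtain
$$
\Psi(u)\le\lambda+(m-1)\eta-\eta(m-s)_+\le\mu .
$$

Suppose now that the term of some block $G$ is positive. Then $|u-y_G|<\sqrt{\mu/M}\le\eps/3$. Any other $y_{G'}$ is at distance at least $\sqrt{2\beta}\ge2\eps/3$ from $y_G$, so its term vanishes. If $z\notin G$, then
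$$
|x_z-y_G|^2\ge\lambda+2\beta ,
$$
because the coordinates with $b_*(v)\ne0$ contribute $\lambda$, and the two block vectors contribute $2\beta$. As $\sqrt{\lambda+2\beta}-\sqrt\lambda\ge\eps/3$, such a $z$ is not in $K$. Thus $K\subset G$, and (\ref{linear}) gives $\Psi(u)\le m\lambda+\mu-m\lambda=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{config}]
For every codebook $c$,
$$
f_c(x_z)\ge\lambda-\sum_j\bigl(\lambda-|x_z-c_j|^2\bigr)_+,\qquad
Mf_c(y_G)\ge\mu-\sum_j\bigl(\mu-M|y_G-c_j|^2\bigr)_+ .
$$
Summing these inequalities and using Lemma \ref{dual}, we get
\begin{equation}\label{opt}
\Lambda(c)\ge N\lambda+\frac Ns\mu-k\mu=N\lambda-k'\mu .
\end{equation}

Take any $k'$ pairwise disjoint tight lines, and let $E$ be their union. Form a codebook $c^E$ as follows. For each chosen line, use the average of its points. For each block $G$, use the weighted average of $y_G$ and the points $x_z$, $z\in G\setminus E$. This makes $k'+N/s=k$ centers. Assign every point to the center that it helped to form.

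By (\ref{dist}), a point of a chosen line is at squared distance $(\lambda-\eta)(1-1/s)$ from its center. So each line costs $(s-1)(\lambda-\eta)=s\lambda-\mu$. By (\ref{linear}), the blocks cost $(N-k's)\lambda$ in total. The whole assignment costs $N\lambda-k'\mu$. By (\ref{opt}), $c^E\in{\cal C}^*$, and every point is assigned to a nearest center.

We can now compute $D_z(c^E)=f_{c^E}(x_z)-f_{c^E}(y_z)$. If $z\notin E$, then (\ref{each}) gives $D_z(c^E)=\lambda-\lambda/M$. If $z\in E$, and $m$ points of its block lie outside $E$, then
$$
D_z(c^E)=\lambda-\frac\lambda M-\omega_z,\qquad\omega_z:=\eta+\frac{\lambda-\eta}s-\frac\lambda{m+M}.
$$
Since $\lambda-\eta\ge1/2$, $M\ge2s$ and $s\ge1/\eta$, we have $\eta\le\omega_z\le2\eta$. Thus
\begin{equation}\label{corr}
\sum_z\theta_zD_z(c^E)=\Bigl(\lambda-\frac\lambda M\Bigr)\sum_z\theta_z-\sum_{z\in E}\theta_z\omega_z .
\end{equation}

It remains to choose $E$ as a function of $\theta$. By Lemma \ref{nibble} and (\ref{param}), with probability at least $5/6$ the set $\{z:\theta_z=1\}$ contains $k'$ disjoint tight lines. On this event let $E$ be their union; the last sum in (\ref{corr}) is then at least $\eta k's$. On the complement take any $k'$ distinct tight lines with a common direction; the last sum is then at least $-2\eta k's$. The first term on the right of (\ref{corr}) has mean zero. Therefore
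$$
\E_\theta\inf_{c\in{\cal C}^*}\sum_z\theta_zD_z(c)\le-\Bigl(\frac56-\frac26\Bigr)\eta k's\le-\frac{\eta\gamma}4N .
$$
This is (\ref{rad}), with a sufficiently small numerical constant $a$.
\end{proof}

\noindent{\bf Remark.} The distributions $P_\theta$ have the same support for all $n$. Because the ties in (\ref{opt}) are exact, the perturbation $\rho$ can be arbitrarily small. So the logarithmic factor persists as $n\to\infty$ with $k$ fixed.

\medskip
\noindent{\bf Remark.} The factor $\log\log k$ enters at one place. A line should have about $\ell$ points, which requires $r$ of order $\log\ell$, and interleaving multiplies the logarithm of the size of the code by $r$. Thus $\log k$ is of order $\ell\log\ell$, while each center fits about $\ell$ random signs. We do not know which side of (\ref{main}), if either, is the exact order.

\end{document}
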